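\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ssection}[1]{\bigskip \begin{center} {\sc #1} \bigskip \end{center}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title{Cubes, congruences, and $GL_2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Miemietz and Turner described the blocks of $GL_2$ over a field of characteristic $p$
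by iterating an operator $\OO_p$ on algebras with a bimodule.
We deform this operator to a family $\OO_{p,t}$, and prove that its iterates describe
the blocks of $GL_2$, and of quantum $GL_2$, over every commutative local ring
and for every value of the quantum parameter.
All these blocks are specialisations of one graded quiver algebra over $\ZZ[t_1,t_2,\dots]$.
As corollaries, we show that quantum and classical blocks over a field of characteristic $p$ are Morita equivalent,
we determine the Ringel self-dual blocks of the $q$-Schur algebras $S_q(2,r)$,
and we prove that the braid group actions of Miemietz and Turner
lift to local rings and are faithful.
\end{abstract}

\ssection{Introduction.}

The general linear group and its Weyl modules are defined over the integers.
Its representations in characteristic $p$ form the special fibre of a category over $\ZZ_{(p)}$,
and that category is in turn the fibre at $q=1$ of a category of representations of a quantum group.
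One would like to describe the whole family at once. In this paper we do so for $GL_2$.

Over an algebraically closed field $F$ of characteristic $p$, Miemietz and Turner \cite{MT} proved that every block
of rational $GL_2$-modules is governed by the algebras obtained from $F$
by repeated application of an operator $\OO_p$.
They later used this to compute extension algebras \cite{MT2}.
On the Ringel dual side, Tubbenhauer and Wedrich \cite{TW} presented the tilting modules by a quiver with relations.
Sutton, Tubbenhauer, Wedrich and Zhu \cite{STWZ} extended that presentation to quantum groups over any field,
with structure constants depending on $q$.
For the finite groups $SL_2(p^f)$ there is a $p$-adic description, conjectured by Nebe \cite{Nebe}
and proved by Eisele \cite{Eisele}.
For general blocks of the algebraic or quantum group, all the descriptions known to us are over fields.

Our result is as follows. Let $R$ be a commutative local ring of residue characteristic $p>0$,
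and let $q\in R^\times$. Let $\ell$ be the least positive integer for which $1+q+\dots+q^{\ell-1}$ is not a unit.
(The cases where $p=0$, or $\ell$ does not exist, are easier; see Remark \ref{degenerate}.)
For $t\in R$ we define an operator $\OO_{p,t}$ on triples $(A,T,\mu)$,
where $T$ is a bimodule over an $R$-algebra $A$, and $\mu$ is a map $T\otimes_AT\to A$.
Let $E_n$ be the algebra in the triple
$$\OO_{p,t_n}\cdots\OO_{p,t_1}(R,R,\mathrm{id}).$$
We prove that every block of rational representations of quantum $GL_2$ over $R$
is a category of modules over $\lim_nE_n$, where the $t_i$ are values of cyclotomic polynomials,
$$t_i=\Phi_{\ell p^{k+i-1}}(q),$$
and $k\geq0$ depends on the block.
For the group scheme $GL_2$ over $\ZZ_p$ or $\ZZ/p^m$, every $t_i$ equals $p$.
Over a field every $t_i$ is zero, and we recover the theorem of \cite{MT}, now for all $q$.

There are several consequences.
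Over a field of characteristic $p$, a block of $S_q(2,r)$ is determined by its number of simple modules, whatever $q$ may be.
Over a local ring, a block with $p^n$ simple modules determines, and is determined by, the ideals $t_1R,\dots,t_nR$.
Blocks with $ap^n$ simple modules, $1\leq a\leq p$, are Ringel self-dual.
Over fields this was known for $q=1$ \cite{EH}, and for $a=2$ \cite{EL}.
Finally, the braid group action of \cite{MT} is faithful.

The parameter $q$ is needed in the proof even if one only cares about $q=1$.
Over a localisation of $\ZZ[q^{\pm1}]$ the $t_i$ are distinct primes,
and at each of them the Schur algebra is built from chains of simple congruences.
Recovering a category from such localisations is an idea of Andersen, Jantzen and Soergel \cite{AJS},
developed in the language of moment graphs by Fiebig \cite{Fiebig}.
The same kind of base ring is used for Temperley--Lieb algebras in \cite{MSS}.
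The difficulty lies in the constants which appear in the congruences.
We show that they can all be normalised to $1$ simultaneously,
because the Weyl factors of a projective module form a cube,
which is covered, except for one corner, by facets shared with higher projectives.
The description over a field is not used in this argument.

In Section 1 we define four algebras, and state that they are isomorphic.
Section 2 identifies the three which are combinatorial.
Section 3 examines Schur algebras in codimension one, and Section 4 patches the results together.
Section 5 contains the applications.

\ssection{1. Four descriptions of a block.}

Fix integers $p\geq2$ and $n\geq0$, a commutative ring $R$, and elements $t_1,t_2,\dots$ of $R$.
Let $\Lambda_n=\{0,\dots,p^n-1\}$.
For $j\in\Lambda_n$ we write $j=\sum_{i=1}^nj_ip^{i-1}$ with $0\leq j_i<p$, and $\bar j=p^n-1-j$.
Each algebra below comes with orthogonal idempotents $e_j$, $j\in\Lambda_n$, whose sum is $1$.

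\begin{enumerate}
\item The algebra $A_n$ is given by a quiver with vertex set $\Lambda_n$.
For $1\leq i\leq n$ and $\eps=\pm1$, replace the digit $j_i$ of $j$ by $j_i+\eps$,
and if $i>1$ replace $j_{i-1}$ by $p-2-j_{i-1}$.
If the new digits lie in $\{0,\dots,p-1\}$, we draw an arrow from $j$ to the resulting vertex.
Let $f_{i,\eps}$ be the sum of these arrows. Paths are composed from right to left.
Let $g_i$ be the sum of the $e_j$ with $j_i\neq p-1$, and let $g_0=1$.
For $p\geq3$, $A_n$ is the path algebra over $R$ modulo the relations
\begin{itemize}
\item[(1)] $f_{i,\eps}f_{i',\eps'}=f_{i',\eps'}f_{i,\eps}$, if $|i-i'|\geq2$;
\item[(2)] $f_{i,\eps}^2=0$;
\item[(3)] $(f_{i,1}f_{i,-1}+f_{i,-1}f_{i,1})e_j=t_ig_{i-1}e_j$, if $j_i>0$;
\item[(4)] $g_if_{i,\eps}f_{i+1,\eps'}=f_{i+1,\eps'}f_{i,-\eps}g_i$.
\end{itemize}
For $p=2$, we replace (4) by
\begin{itemize}
\item[($4'$)] $f_{i,1}f_{i+1,\eps}f_{i,-1}=0$, and
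$f_{i,-1}f_{i,1}f_{i+1,\eps}+f_{i+1,\eps}f_{i,-1}f_{i,1}=t_ig_{i-1}f_{i+1,\eps}$.
\end{itemize}
When all $t_i$ vanish these are, up to signs, the relations of \cite{MT}, which go back to Koshita.

\item For the algebra $B_n$, let $R$ be local, with $p$, $q$ and $\ell$ as in the introduction.
Let $S_q(2,r)$ be the $q$-Schur algebra over $R$ \cite{DJ}.
We record a partition $(\lambda_1,\lambda_2)$ of $r$ by the number $v=\lambda_1-\lambda_2+1$, which we call a weight.
Put $N_0=1$, and $N_i=\ell p^{i-1}$ for $i\geq1$.
Given $v$, let $k$ be maximal such that $N_k$ divides $v$. The \emph{class} of $v$ is
$$\fb=\{w>0 : w\equiv\pm v \bmod 2N_{k+1}\}.$$
For each $j\geq0$ it has exactly one element between $jN_{k+1}$ and $(j+1)N_{k+1}$,
and we give that element the \emph{label} $j$.
We check in Section 3 that the blocks of $S_q(2,r)$ correspond to the classes of its weights,
and possess basic algebras.
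Let $B_n$ be the basic algebra of the block of $\fb$, where $r$ is such that the labels which occur are those in $\Lambda_n$.
The \emph{parameters} of $\fb$ are
\begin{equation}\label{parameters}
t_i=\Phi_{N_{k+i}}(q),\qquad i\geq1.
\end{equation}

\item For the algebra $C_n$, let $R$ be a domain in which the $t_i$ are pairwise non-associate primes.
Let $1\leq i\leq n$. An \emph{$i$-tile} is a nonempty set of the form
$$\Lambda_n\cap\{bp^{i-1}-1-x,\ bp^{i-1}+x\},\qquad b\in\ZZ,\quad 0\leq x<p^{i-1},$$
and its \emph{parity} is that of $b$. The $i$-tiles of either parity partition $\Lambda_n$.
A tile with one element is a \emph{half tile}; it is cut off either at the top or at the bottom of $\Lambda_n$.

A \emph{shape} $X$ is a subset $|X|\subset\Lambda_n$ together with parities $\pi_1(X),\dots,\pi_n(X)\in\ZZ/2$,
such that for each $i$ the set $|X|$ is a union of $i$-tiles of parity $\pi_i(X)$.
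We call these the $i$-tiles of $X$.
Let $C(X,Y)$ be the module of functions $f:|X|\cap|Y|\to R$ such that
$$f(w)\equiv f(w')\bmod t_i\quad\text{whenever $\{w,w'\}$ is an $i$-tile of both $X$ and $Y$.}$$
Let $\tau(X,Y,Z)$ be the product of the $t_i$ with $\pi_i(X)=\pi_i(Z)\neq\pi_i(Y)$.
For $f\in C(X,Y)$ and $g\in C(Y,Z)$, put
$$(fg)(w)=\tau(X,Y,Z)f(w)g(w),$$
read as zero if $w\notin|Y|$.
Then $fg\in C(X,Z)$: if $\pi_i(X)=\pi_i(Z)$, then either $Y$ has this parity too, or $t_i$ divides $\tau(X,Y,Z)$.
The product is associative, since
\begin{equation}\label{theta}
\tau(X,Y,Z)=\theta(X,Y)\theta(Y,Z)/\theta(X,Z),
\end{equation}
where $\theta(X,Y)$ is the product of the $t_i$ with $\pi_i(X)=1$ and $\pi_i(Y)=0$.

Define sets $Q(j)=Q^n(j)\subset\Lambda_n$ by $Q^0(0)=\{0\}$ and
\begin{equation}\label{cubes}
Q^{n+1}(ap^n+j)=\bigl(ap^n+Q^n(j)\bigr)\cup\bigl((a+1)p^n+\overline{Q^n(j)}\bigr),\qquad j\in\Lambda_n,
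\end{equation}
where the second term is omitted if $a=p-1$.
By Lemma \ref{cube} below, the set $Q(j)$ with the parities $\pi_i(j)=\lfloor j/p^{i-1}\rfloor+1$ is a shape $P_j$.
We put $C_n=\bigoplus_{j,j'}C(P_j,P_{j'})$.

\item For the algebra $E_n$, the ring $R$ is again arbitrary.
A \emph{triple} $(A,T,\mu)$ consists of an $R$-algebra $A$, an $A$-$A$-bimodule $T$,
and a bimodule map $\mu:T\otimes_AT\to A$ such that $\mu(x\otimes y)z=x\mu(y\otimes z)$.
Given $t\in R$, take $p+1$ copies $A1_0,\dots,A1_p$ of $A$.
For $1\leq a\leq p$, take a copy $\xi_a(T)$ of $T$ as an $A1_{a-1}$-$A1_a$-bimodule,
and a copy $\eta_a(T)$ of $T$ as an $A1_a$-$A1_{a-1}$-bimodule.
Let $H$ be the tensor algebra of these bimodules over $\bigoplus_aA1_a$, modulo the relations
\begin{gather}
\xi_a(x)\xi_{a+1}(y)=0=\eta_{a+1}(x)\eta_a(y), \label{zero}\\
\eta_a(x)\xi_a(y)+\xi_{a+1}(x)\eta_{a+1}(y)=t\mu(x\otimes y)1_a\qquad(0\leq a\leq p), \label{loop}
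\end{gather}
in which undefined terms are zero.
There is an automorphism $\sigma$ of $H$, of order two, which exchanges $A1_a$ with $A1_{p-a}$, and $\xi_a(x)$ with $\eta_{p+1-a}(x)$.
With $\iota=1_1+\dots+1_p$, we define
$$\OO_{p,t}(A,T,\mu)=\bigl(\iota H\iota,\ \ \iota H\sigma(\iota),\ \ x\otimes y\mapsto x\sigma(y)\bigr),$$
where $\iota H\iota$ acts on the right of the bimodule through $\sigma$.
This is again a triple, and the construction commutes with base change. We put
$$(E_n,T_n,\mu_n)=\OO_{p,t_n}\cdots\OO_{p,t_1}(R,R,\mathrm{id}).$$
The idempotent of $E_{n+1}$ indexed by $(a-1)p^n+j$ is $e_j1_a$.
\end{enumerate}

Our main theorem compares these four algebras.

\begin{thm}\label{main}
There are isomorphisms of $R$-algebras as follows, all preserving the idempotents $e_j$.
\begin{itemize}
\item[(i)] For any $R$ and any $t_i$, we have $A_n\cong E_n$. This algebra is free of finite rank over $R$.
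\item[(ii)] If $R$ is a domain and the $t_i$ are pairwise non-associate primes, then $C_n\cong E_n$.
\item[(iii)] If $R$ is local and the $t_i$ are the parameters \eqref{parameters}, then $B_n\cong E_n$.
\end{itemize}
In case (iii), a block of class $\fb$ with $m\leq p^n$ simple modules is Morita equivalent to $E_n/(e_j:j\geq m)$.
\end{thm}

\begin{remark}\label{degenerate}
If the residue characteristic is zero, fix $r$ and read $p$ as any integer greater than $r+1$.
If $\ell$ does not exist, read $\ell$ in the same way.
Then only $n=0$ is needed, together with $n=1$ when $\ell$ exists and $k=0$,
and the proof below applies to those cases unchanged.
So the theorem describes $S_q(2,r)$ over every commutative local ring.

Over an arbitrary commutative ring it applies at each prime ideal, and one cannot avoid localising.
Indeed, the Weyl module of $(3,0)$ is simple in characteristic $2$, and has length two in characteristic $3$.
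Hence no $\ZZ$-algebra Morita equivalent to $S(2,3)$ is basic at both primes.
\end{remark}

We begin the proof with the geometry of the sets $Q(j)$.
Fix $j$, and let $I=\{i:j_i\neq p-1\}$. Let $i^*$ be the least element of $I$ with $i^*\geq i$, if there is one.

\begin{lem}\label{cube}
$P_j$ is a shape, and $j=\min Q(j)$.
There is a bijection $Q(j)\cong\{0,1\}^I$, taking $j$ to $0$, with the following properties.
\begin{itemize}
\item[(a)] If $i^*$ exists, the $i$-tiles of $P_j$ are the edges of the cube in direction $i^*$.
Otherwise they are all half tiles, cut off at the top.
\item[(b)] For $d\in I$, let $Q_d$ be the facet on which the $d$th coordinate is $1$, and let $j^d=\min Q_d$.
Then $Q_d\subset Q(j^d)$, and $\pi_i(j^d)=\pi_i(j)$ whenever $i^*$ exists and differs from $d$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $n$, and \eqref{cubes}.
Translation by $ap^n$ changes the parity of an $i$-tile, $i\leq n$, by the same amount as it changes $\pi_i(j)$.
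If $a=p-1$, nothing else happens, and each point is a half $(n+1)$-tile.
If $a<p-1$, the second term of \eqref{cubes} is the image of the first under the reflection $w\mapsto2(a+1)p^n-1-w$,
which preserves tiles and their parities.
We take this reflection as the new direction of the cube.
Its orbits are the $(n+1)$-tiles, and it completes each old half tile to a whole one.
This proves everything but (b).

If $i^*\neq d$, the $i$-tile of $P_j$ containing $j^d$ is an edge of $Q_d$, so $j^d$ is its smaller element.
The parity of that tile is therefore $\lfloor j^d/p^{i-1}\rfloor+1=\pi_i(j^d)$.
The facet $Q_d$ is connected by $i$-tiles with $i^*\neq d$, so it lies in $Q(j^d)$.
\end{proof}

\ssection{2. The operators $\OO_{p,t}$.}

In this section we prove parts (i) and (ii) of Theorem \ref{main}.
Suppose first that $R$ is a domain, and the $t_i$ are pairwise non-associate primes.
The reflection $w\mapsto\bar w$ acts on shapes and on functions, and respects products. Put
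$$U_n=\bigoplus_{j,j'}C(P_j,\bar P_{j'}),$$
with $C_n$ acting on the left by multiplication, and on the right by $x\cdot f=x\bar f$.
With $\nu_n(x\otimes y)=x\bar y$, we obtain a triple $(C_n,U_n,\nu_n)$.
Let $J_n\subset C_n$ be spanned by those $h\in C(P_j,P_{j'})$ such that $t_i$ divides $h(w)$
whenever $\{w\}$ is a half $i$-tile of both $P_j$ and $P_{j'}$.

\begin{prop}\label{CE}
We have $(C_n,U_n,\nu_n)\cong(E_n,T_n,\mu_n)$, and $\nu_n$ maps $U_n\otimes_{C_n}U_n$ isomorphically onto $J_n$.
\end{prop}

\begin{proof}
This is clear for $n=0$. Assume it for $n$.
Write $(A,T,\mu)$ for the triple, $J=J_n$ and $t=t_{n+1}$, and form the algebra $H$.

Divide $\Lambda_{n+1}$ into $p$ strips, the $a$th being $(a-1)p^n+\Lambda_n$.
For $0\leq a\leq p$ and $j\in\Lambda_n$, let $X(a,j)$ consist of a translate of $P_j$ in strip $a$
and a translate of $\bar P_j$ in strip $a+1$, with $\pi_{n+1}=a$. Strips which do not exist are ignored.
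As in Lemma \ref{cube}, this is a shape. We have
$$X(a,j)=P_{(a-1)p^n+j}\quad(a\geq1),\qquad \overline{X(a,j)}=X(p-a,j).$$
Put $G_{ab}=\bigoplus_{j,j'}C(X(a,j),X(b,j'))$, and $G=\bigoplus G_{ab}$. Clearly $G_{ab}=0$ if $|a-b|\geq2$.

\begin{itemize}
\item \emph{$G_{a,a-1}$ and $G_{a-1,a}$ are copies of $T$.}
The functions in question live on strip $a$, and satisfy no congruence modulo $t$.
For $x\in T$, we write $\eta_a(x)\in G_{a,a-1}$ for the function $x$ on this strip,
and $\xi_a(x)\in G_{a-1,a}$ for the function $\bar x$.

\item \emph{For $0<a<p$ we have $G_{aa}=\{(f,g)\in A\times A:f-g\in tJ\}$.}
Here $(f,g)$ is the function given by $f$ on strip $a$, and by $\bar g$ on strip $a+1$.
The tiles inside the strips require $f,g\in A$.
The $i$-tiles with $i\leq n$ which meet both strips require $f-g\in J$.
The $(n+1)$-tiles require that $t$ divide every value of $f-g$.
Since $t$ is prime to $t_1,\dots,t_n$, these conditions together say that $f-g\in tJ$.
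For $a=0$ or $a=p$ there is only one strip, and $G_{aa}=A$.

\item \emph{$H\cong G$, and $\sigma$ corresponds to the reflection of $\Lambda_{n+1}$.}
Embed $A$ diagonally in each $G_{aa}$. By the definition of $\tau$,
$$\eta_a(x)\xi_a(y)=(t\mu(x\otimes y),0),\qquad\xi_{a+1}(x)\eta_{a+1}(y)=(0,t\mu(x\otimes y)).$$
So \eqref{zero} and \eqref{loop} hold in $G$, and we have a homomorphism $H\to G$.
It takes $\sigma$ to the reflection, as one sees on generators.
The relations shorten any product of three factors $\xi,\eta$, so $H$ is spanned by
\begin{equation}\label{pieces}
A1_a,\qquad\xi_a(T),\qquad\eta_a(T),\qquad\xi_{a+1}(T)\eta_{a+1}(T),
\end{equation}
where the last piece is needed only for $0<a<p$.
That piece is a quotient of $T\otimes_AT$, which by induction maps isomorphically onto $0\times tJ$.
Thus the pieces \eqref{pieces} map isomorphically onto submodules whose direct sum is $G$.
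\end{itemize}

This identifies $\OO_{p,t}(A,T,\mu)$ with $(C_{n+1},U_{n+1},\nu_{n+1})$.
Writing $\iota'=\sigma(\iota)$, the map $\nu_{n+1}$ becomes the multiplication
$$\iota G\iota'\otimes_{\iota'G\iota'}\iota'G\iota\to\iota G\iota.$$
Its $(a,b)$ component is an isomorphism onto $G_{ab}$ if $a<p$ or $b<p$, for then $1_a$ or $1_b$ lies in $\iota'G\iota'$.
Its $(p,p)$ component has source $G_{p,p-1}\otimes_{G_{p-1,p-1}}G_{p-1,p}$.
Here $G_{p-1,p-1}$ acts through its surjection $(f,g)\mapsto g$ onto $A$.
So that component is $t\mu:T\otimes_AT\to A$, which is injective with image $tJ$.
On the other hand, $X(a,j)$ has no half tiles for $0<a<p$.
Hence $J_{n+1}$ is the sum of the $G_{ab}\subset\iota G\iota$ with $(a,b)\neq(p,p)$, and of $tJ\subset G_{pp}$.
This completes the induction.
\end{proof}

Now let $R$ and the $t_i$ be arbitrary. Let $H$ be formed from $(E_n,T_n,\mu_n)$ and $t_{n+1}$.

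\begin{cor}\label{corner}
The $R$-modules $E_n$ and $T_n$ are free of finite rank.
For $1\leq b\leq p$, the algebra $(1_b+\dots+1_p)H(1_b+\dots+1_p)$ is presented by the generators of $H$ which lie in it,
subject to \eqref{zero}, and to \eqref{loop} for $a>b$.
In particular, $E_{n+1}/(e_j:j\geq p^n)=E_n$.
\end{cor}

\begin{proof}
By base change we may take $R=\ZZ[t_1,\dots,t_{n+1}]$, where Proposition \ref{CE} applies.
Its proof writes each of $C_{n+1}$, $U_{n+1}$, $J_{n+1}$ as a direct sum of copies of $C_n$, $U_n$, $J_n$, so all are free.
The algebra with the stated presentation is spanned by those pieces \eqref{pieces} which involve only $1_b,\dots,1_p$,
and we have seen that their direct sum maps isomorphically onto the corresponding part of $H$.
For the last statement take $b=1$, and kill $1_2,\dots,1_p$.
\end{proof}

The corresponding surjection $C_{n+1}\to C_n$ is restriction of functions to $\Lambda_n$.
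Note also that if $t_{n+1}=0$, then \eqref{pieces} identifies $E_{n+1}$ with the twisted tensor product
$c_p(E_n,T_n)$ of \cite{MT}, once we change the sign of every other $\xi_a$.
Here $c_p$ denotes $A_1$ at $t_1=0$.

\begin{prop}\label{AE}
$A_n\cong E_n$.
\end{prop}

\begin{proof}
We first present $T_n$ as a bimodule. For $n=0$ it is free on $\gamma_0=1$.
Let $n\geq1$, write $E_n=\iota H\iota$, and put $g=1_1+\dots+1_{p-1}$. Let $\gamma_n$ be $g$, regarded as an element of $T_n$.
Then $\gamma_n=g\gamma_ng$, and
\begin{equation}\label{slide}
h\gamma_n=\gamma_n\cdot\sigma(h)\qquad(h\in gE_ng).
\end{equation}
The bimodule defined by these relations is $\iota Hg\otimes_{gHg}gH\sigma(\iota)$.
Its map to $T_n$ is bijective on the $(a,b)$ component unless $(a,b)=(p,0)$, and that component of $T_n$ is zero.
So $\gamma_n$ generates $T_n$. By \eqref{slide}, $\gamma_n\otimes\gamma_n$ generates $T_n\otimes T_n$.
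Its image under $\mu_n$ is $g=g_n$. Put
$$f_{n,1}=\sum_{a\geq2}\eta_a(\gamma_{n-1}),\qquad f_{n,-1}=\sum_{a\geq2}\xi_a(\gamma_{n-1}),$$
and embed the elements $f_{i,\eps}$ of $E_{n-1}$ diagonally.
We assume inductively that this gives $A_n\cong E_n$; for $n=1$ this is Corollary \ref{corner}.

Let $p\geq3$. The remaining component $1_pH1_{p-1}\otimes_{gHg}1_1H1_0$ is then zero, so \eqref{slide} presents $T_n$.
By \eqref{pieces} and \eqref{loop}, the algebra $gE_ng$ is generated by the vertices and arrows which lie in it.
On these, $\sigma$ replaces the digit $j_n$ by $p-2-j_n$, exchanges $f_{n,1}$ with $f_{n,-1}$, and fixes $f_{i,\eps}$ for $i<n$.
Now use the presentation of $E_{n+1}$ in Corollary \ref{corner}.
For vertices $h$, relation \eqref{slide} says that $f_{n+1,\eps}$ is a sum of arrows with the endpoints prescribed in $A_{n+1}$.
For arrows $h$, it gives the relations (1) and (4) which involve $f_{n+1,\eps}$.
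It suffices to impose \eqref{zero} and \eqref{loop} on $\gamma_n\otimes\gamma_n$, and this gives (2) and (3) for $i=n+1$.

For $p=2$ there are two changes.
The remaining component is a quotient of $T_{n-1}\otimes T_{n-1}$, so it is generated by $f_{n,1}\gamma_nf_{n,-1}$, which we must set to zero.
Also, $gE_ng$ is generated by $E_{n-1}$ and the loop $f_{n,-1}f_{n,1}$,
which $\sigma$ sends to $t_ng_{n-1}g-f_{n,-1}f_{n,1}$.
These give the two relations ($4'$).
\end{proof}

\ssection{3. Schur algebras in codimension one.}

We turn to part (iii) of Theorem \ref{main}.
The map $\ZZ[q^{\pm1}]\to R$ factors through the localisation $\cZ$ of $\ZZ[q^{\pm1}]$
at the preimage of the maximal ideal of $R$. By base change, we may assume $R=\cZ$.
This is a regular local ring, hence a unique factorisation domain.
Let $K$ be its field of fractions, and $F$ its residue field.
For $d\geq2$, the element $\Phi_d(q)$ is prime in $\cZ$ if $d$ is one of $N_1,N_2,\dots$, and is a unit otherwise.
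So the $t_i$ are pairwise non-associate primes, and by Proposition \ref{CE} our task is to prove $B_n\cong C_n$.

We use the following standard facts about $S=S_q(2,r)$.

\begin{itemize}
\item \emph{$S$ is free over $\cZ$ and split quasi-hereditary, compatibly with base change.
Its standard modules are the Weyl modules $\Delta(w)$, and $K\otimes S$ is split semisimple.}
See \cite{DJ}, \cite[Chapter 4]{Mathas}, and for quasi-hereditary algebras over rings \cite[Section 4]{Rouquier}.

\item \emph{There are orthogonal weight idempotents $\omega_v\in S$,
such that $\omega_v\Delta(w)$ is free of rank one if $v\leq w$, and zero otherwise.}

\item \emph{For $v\leq w$, the images of $\omega_vS\omega_w$ and $\omega_wS\omega_v$ in $\End_\cZ\Delta(w)$ are cyclic $\cZ$-modules.
Up to a unit, the product of their generators acts on $\omega_w\Delta(w)$ as the Gaussian binomial coefficient
$\genfrac{[}{]}{0pt}{}{w-1}{h}$, where $h=(w-v)/2$.}
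The generators come from the semistandard basis \cite{Mathas}.
In the language of quantised enveloping algebras \cite{Du}, they are the $h$th divided powers of the Chevalley generators.

\item \emph{Multiplication by the quantum determinant induces an isomorphism $S_q(2,r+2)/(\omega_{r+3})\cong S_q(2,r)$,
preserving the $\omega_v$ and $\Delta(v)$ for $v\leq r+1$.} See \cite{DD}, \cite[4.2]{Donkin}.

\item \emph{Let $\chi_v(z)=(z^v-z^{-v})/(z-z^{-1})$ be the character of $\Delta(v)$.
Over $F$, the simple modules satisfy $L(x)=\Delta(x)$ for $x\leq\ell$, and
$$\ch L(aN+x)=\chi_{a+1}(z^N)\ch L(x)$$
for $N=N_i$, $i\geq1$, $1\leq x\leq N$ and $0\leq a<p$.
Over a field of characteristic zero this holds for $N=\ell$ and all $a\geq0$.
If $\ell$ does not exist, all Weyl modules are simple.}
This is the tensor product theorem \cite[3.2]{Donkin}.
\end{itemize}

The decomposition numbers are well known, see for example \cite{EL}. We derive them in the form we need.

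\begin{lem}\label{decomposition}
Let $w\in\fb$. Over $F$, the module $\Delta(w)$ is multiplicity free, and its composition factors have weights in $\fb$.
The factor labelled $j$ occurs if and only if the label of $w$ lies in $Q(j)$.
\end{lem}

\begin{proof}
We treat all classes with the same $k$ together, by induction on an $n$ for which the label of $w$ lies in $\Lambda_n$.
If the label is $0$, then $w$ is a multiple of $N_k$ below $N_{k+1}$, and $\Delta(w)$ is simple by the tensor product theorem.
For the step from $n$ to $n+1$, let $N=N_{k+n+1}$, and write $w=aN+x$ with $0\leq a<p$ and $0<x<N$. We have the identity
\begin{equation}\label{characters}
\chi_{aN+x}(z)=\chi_{a+1}(z^N)\chi_x(z)+\chi_a(z^N)\chi_{N-x}(z).
\end{equation}
So the factors of $\Delta(w)$ are the $L(aN+y)$ with $L(y)$ a factor of $\Delta(x)$,
and, if $a>0$, the $L((a-1)N+y)$ with $L(y)$ a factor of $\Delta(N-x)$.
By induction all these weights are congruent to $\pm w$ modulo $2N_{k+1}$.
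Adding $N$ adds $p^n$ to a label, and the labels of $x$ and $N-x$ are exchanged by the reflection of $\Lambda_n$.
This is the recursion \eqref{cubes}.
\end{proof}

Although $\cZ$ is not complete, it has the idempotents we need.

\begin{lem}\label{idempotents}
Let $D$ be a local ring, $W$ a finite set, and $\Gamma$ a $D$-subalgebra of $D^W$.
Call two points of $W$ equivalent if every element of $\Gamma$ takes congruent values on them, modulo the maximal ideal.
Then the characteristic function of each equivalence class $X$ lies in $\Gamma$, and cuts out a local ring.
\end{lem}

\begin{proof}
For each $w\notin X$, some element of $\Gamma$ vanishes at $w$ and has unit values on $X$.
Let $h$ be the product of these. Then $1-\prod_{x\in X}(1-h/h(x))$ is the characteristic function of $X$.
In the ring it cuts out, an element with one unit value has only unit values, and then its inverse is a polynomial in it.
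The other elements form an ideal.
\end{proof}

The action on weight spaces embeds $\omega_vS\omega_v$ in $\prod_{w\geq v}\cZ$.
Let $e_v$ be the idempotent of Lemma \ref{idempotents} which is nonzero at $v$.
Then $F\otimes Se_v$ is an indecomposable projective module, and $e_vL(v)\neq0$, so it is the projective cover of $L(v)$.
Therefore $\sum_ve_v$ is a full idempotent of $S$, and $e_v\Delta(w)$ is free of rank $[\Delta(w):L(v)]$.
By Lemma \ref{decomposition}, $e_vSe_{v'}=0$ if $v$ and $v'$ lie in different classes.
Each class gives a single block, since $j+1\in Q(j)$ whenever $j+1\in\Lambda_n$.
The $e_v$ are compatible with the surjections $S_q(2,r+2)\to S_q(2,r)$,
whose kernels are generated by $\omega_{r+3}=e_{r+3}$.
Thus the last sentence of Theorem \ref{main} follows from (iii).

From now on we denote the weights in $\fb$ by their labels.
Let $e=\sum_{j\in\Lambda_n}e_j$, let $B=B_n=eSe$, and let $V_w=K\otimes e\Delta(w)$. Then
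$$K\otimes B=\prod_{w\in\Lambda_n}\End_K(V_w),$$
and $e_jV_w$ is a line if $w\in Q(j)$, and zero otherwise.
If $w\in Q(j)$, then $e_j$ acts on $\Delta(w)$ as the weight idempotent does. Consequently,
\begin{equation}\label{cyclic}
\text{for $w\in Q(j)$, the images of $e_jBe_w$ and $e_wBe_j$ in $\End_K(V_w)$ are cyclic over $\cZ$.}
\end{equation}

Let $\fp$ be a prime of height one in $\cZ$, and $D=\cZ_\fp$.
If $\fp=(t_i)$ with $i\leq n$, a \emph{$\fp$-tile} of $P_j$ is an $i$-tile of $P_j$.
For any other $\fp$, it is a single point of $Q(j)$.
Let $X_w$ be the $\fp$-tile of $P_w$ which contains $w$. It is either $\{w\}$, or a pair $\{w,w^+\}$ with $w<w^+$.
Any $\fp$-tile of any $P_j$ equals $X_w$, where $w$ is its least element.

\begin{lem}\label{local}
(a) For each $\fp$-tile $X$ of $P_j$, the characteristic function $\eps(j,X)$ of $X$ lies in $e_jB_\fp e_j\subset D^{Q(j)}$.
Writing $\eps_w=\eps(w,X_w)$, we have $B_\fp\eps(j,X_w)\cong B_\fp\eps_w$.

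(b) If $X_w=\{w,w^+\}$, then $\eps_wB_\fp\eps_w$ consists of all pairs in $D\times D$ which are congruent modulo $\fp$,
and $\eps_wB_\fp\eps_{w^+}B_\fp\eps_w=0\times\fp D$.
\end{lem}

\begin{proof}
Let $\kappa$ be the residue field of $D$.
If $\fp$ contains no $\Phi_d(q)$ with $d\geq2$, all Weyl modules over $\kappa$ are simple.
Otherwise $\fp=(\Phi_d(q))$, where $d=N_h$ for some $h\geq1$, and $\kappa$ is a cyclotomic field.
By \eqref{characters}, for $a\geq1$ and $0<x<d$ the Weyl module of weight $ad+x$ then has two factors, of weights $ad\pm x$,
and the other Weyl modules are simple.
If $h\leq k$, all weights of our block are divisible by $d$. If $h>k+n$, they are all less than $d$.
If $h=k+i$, reflection in a multiple of $d$ acts on labels by exchanging the elements of an $i$-tile.
So in every case, the projective cover of $L(w)$ over $\kappa$ has Weyl factors indexed by $X_w$.

Apply Lemma \ref{idempotents} to $e_jB_\fp e_j$.
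Each idempotent it provides generates a projective module which is indecomposable over $\kappa$,
and so is the characteristic function of some $X_w$.
A set has at most one partition into sets $X_w$, as one sees by starting from its least element.
So we have found the $\fp$-tiles of $P_j$.
Projective modules which are isomorphic over $\kappa$ are isomorphic over $D$. This proves (a).

In (b), the sets $X_w$ and $X_{w^+}$ meet only in $w^+$, so the product has the form $0\times\delta D$.
On $\Delta(w^+)$ the idempotents $\eps_w$ and $\eps_{w^+}$ act as weight idempotents, so we may take $\delta$ to be a Gaussian binomial coefficient.
This is a product of distinct cyclotomic polynomials, whence $\delta\notin\fp^2D$.
By Lemma \ref{idempotents}, every pair in $\eps_wB_\fp\eps_w$ is congruent modulo $\fp$.
Therefore $\delta D=\fp D$, and $(1,1)$ and $(0,\delta)$ span all congruent pairs.
\end{proof}

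A \emph{frame} on a subset $\Omega\subset\Lambda_n$ is a choice of nonzero vectors $b(j,w)\in e_jV_w$, for $j\in\Omega$ and $w\in Q(j)$.
For $j,j'\in\Omega$, it turns an element $f$ of $K\otimes e_jBe_{j'}$ into a function on $Q(j)\cap Q(j')$, by the rule
$$f\,b(j',w)=\theta(P_j,P_{j'})f(w)\,b(j,w).$$
The frame is \emph{good} if this identifies $e_jBe_{j'}$ with $C(P_j,P_{j'})$ for all $j,j'\in\Omega$.
It is \emph{$\fp$-good} if this holds after localising at $\fp$.
By \eqref{theta}, a good frame on $\Lambda_n$ gives an algebra isomorphism $B\cong C_n$.

The module $e_jBe_{j'}$ is free, and $C(P_j,P_{j'})$ is defined by congruences modulo primes.
So each is the intersection of its localisations at the primes of height one.
Hence \emph{a frame is good if and only if it is $\fp$-good for every $\fp$ of height one.}

\begin{lem}\label{extend}
A $\fp$-good frame on $\{j'>j\}$ extends to a $\fp$-good frame on $\{j'\geq j\}$.
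\end{lem}

\begin{proof}
For $\fp$-tiles $X$ and $Y$ which meet, define a module $M(X,Y)$ of functions on $X\cap Y$ as follows.
$M(X,X)$ consists of the functions $X\to D$ which are constant modulo $\fp$.
If $X\neq Y$, the tiles have opposite parities, and $M(X,Y)$ is $\fp D$ if $X$ is odd, and $D$ if $X$ is even.
The factors of $\theta$ outside $\fp$ are units of $D$ which do not depend on $w$.
So a frame is $\fp$-good exactly when the matrix entries of each $\eps(j',X)B_\fp\eps(j'',Y)$,
taken with respect to the frame, form the module $M(X,Y)$.

Choose $b(j,j)$ arbitrarily.
If $X_j=\{j,j^+\}$, then $\eps_jB_\fp\eps_{j^+}$ is free of rank one,
and we choose $b(j,j^+)$ so that its entries form $M(X_j,X_{j^+})$.
By Lemma \ref{local}(b), the entries of $\eps_{j^+}B_\fp\eps_j$ and of $\eps_jB_\fp\eps_j$ are then as required.
No other $X_w$ with $w>j$ meets $X_j$, so the condition now holds for all pairs of idempotents $\eps_w$, $w\geq j$.

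Any other $\fp$-tile of $P_j$ is some $X_w$ with $w>j$.
Choose an element $u\in\eps(j,X_w)B_\fp\eps_w$ inducing an isomorphism of projective modules,
and put $b(j,x)=ub(w,x)$ for $x\in X_w$.
Now every $\eps(j',X_w)$ with $j'\geq j$ is linked to $\eps_w$ by an isomorphism all of whose entries are $1$.
This holds by construction for $j'=j$, and by hypothesis for $j'>j$.
The condition for these idempotents therefore follows from the condition for the $\eps_w$.
\end{proof}

\ssection{4. Patching on a cube.}

We now find one extension of a good frame which serves for all $\fp$ at once.

Fix $j$, and identify $Q=Q(j)$ with $\{0,1\}^I$ as in Lemma \ref{cube}.
For $d\in I$, let $s_d$ be the product of the $t_i$ with $i^*=d$. The $s_d$ are pairwise coprime non-units.
For $W\subset Q$, let $\Gamma(W)$ be the ring of functions $W\to\cZ$
whose values are congruent modulo $s_d$ along each edge in $W$ of direction $d$.
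Thus $\Gamma(Q)=C(P_j,P_j)$, and $\Gamma(W)$ is the intersection of its localisations $\Gamma(W)_\fp$ at the primes of height one.
Call $W$ an \emph{upper set} if it is nonempty, and stable under changing a coordinate from $0$ to $1$.

\begin{lem}\label{flabby}
Let $W$ be an upper set. An element of $\Gamma(W)$ is a unit as soon as one of its values is.
Every unit of $\Gamma(W)$ is the restriction of a unit of $\Gamma(Q)$.
\end{lem}

\begin{proof}
Since $W$ is connected, every element of $\Gamma(W)$ is constant modulo the maximal ideal of $\cZ$.
This gives the first claim, and reduces the second to the surjectivity of $\Gamma(Q)\to\Gamma(W)$.

For $x\in Q$, let $I_x$ be the set of coordinates which vanish at $x$.
Let $y_x\in\Gamma(Q)$ take the value $\prod_{d\in I_x}s_d$ where all the coordinates in $I_x$ vanish, and the value zero elsewhere.
List $W$ in order of increasing $|I_x|$.
Suppose $f\in\Gamma(W)$ vanishes at all points listed before $x$.
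These include the neighbours of $x$ in the directions $d\in I_x$, so $f(x)$ is divisible by $\prod_{d\in I_x}s_d$.
Subtracting a multiple of $y_x$ makes $f$ vanish at $x$, and does not change it at the earlier points.
Hence the $y_x$ span $\Gamma(W)$.
\end{proof}

\begin{lem}\label{glue}
Suppose that for each $d\in I$ we have nonzero vectors $\beta_d(w)\in e_jV_w$, $w\in Q_d$,
and that each ratio $\beta_d/\beta_{d'}$ is a unit of $\Gamma(Q_d\cap Q_{d'})$.
Then there are vectors $\beta(w)\in e_jV_w$, $w\in Q\setminus\{j\}$,
such that $\beta/\beta_d$ is a unit of $\Gamma(Q_d)$ for every $d$.
\end{lem}

\begin{proof}
The facets $Q_d$ cover $Q\setminus\{j\}$. We define $\beta$ on one facet at a time, starting with $\beta=\beta_d$ on the first.
Suppose $\beta$ is defined on the $Q_{d'}$ with $d'<d$, and let $W$ be the union of the faces $Q_{d'}\cap Q_d$.
These faces are upper sets, so any edge in $W$ lies in one of them.
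Hence $\beta/\beta_d$ is a unit of $\Gamma(W)$.
Extend it to a unit $u$ of $\Gamma(Q)$ by Lemma \ref{flabby}, and put $\beta=u\beta_d$ on $Q_d$.
\end{proof}

\begin{prop}\label{frames}
There is a good frame $b$ on $\Lambda_n$. The good frames are precisely those of the form
$$b'(j,w)=u_j(w)\,c_w\,b(j,w),\qquad u_j\in C(P_j,P_j)^\times,\quad c_w\in K^\times.$$
\end{prop}

\begin{proof}
We use downward induction on $j$. Let $b$ be a good frame on $\{j'>j\}$.
For each $\fp$ of height one, choose a $\fp$-good extension by Lemma \ref{extend}, and call its new vectors $b^\fp(w)$, $w\in Q$.
For $d\in I$, use \eqref{cyclic} to choose
$$f_d\in e_jBe_{j^d},\qquad f'_d\in e_{j^d}Be_j,$$
which generate the images of these two modules in $\End_K(V_{j^d})$.
Let $f_d^\fp$ and $f_d'^{\,\fp}$ be the functions on $Q_d\subset Q\cap Q(j^d)$ which they define in the extension $b^\fp$.

\begin{itemize}
\item \emph{$f_d^\fp$ and $f_d'^{\,\fp}$ lie in $\Gamma(Q_d)_\fp$, and their values at $j^d$ are units of $\cZ_\fp$.}
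By Lemma \ref{cube}(b), every $i$-tile of $P_j$ which is an edge of $Q_d$ is also an $i$-tile of $P_{j^d}$.
This gives the congruences.
The values at $j^d$ are units by the choice of $f_d$ and $f_d'$,
since $C(P_j,P_{j^d})$ and $C(P_{j^d},P_j)$ contain the constant function $1$.

\item \emph{$f_d^\fp$ is a unit of $\Gamma(Q_d)_\fp$.}
The value of the pointwise product $f_d'^{\,\fp}f_d^\fp$ at $w$ is the scalar by which $f_d'f_d$ acts on $e_{j^d}V_w$,
divided by $\tau(P_{j^d},P_j,P_{j^d})$. So this product does not depend on $\fp$.
By the previous point it lies in $\Gamma(Q_d)$, and its value at $j^d$ is a unit of $\cZ$.
By Lemma \ref{flabby} it is a unit of $\Gamma(Q_d)$. Hence its factors are units of $\Gamma(Q_d)_\fp$.

\item \emph{There are vectors $\beta(w)$, $w\in Q\setminus\{j\}$, such that $\beta/b^\fp$ is a unit of $\Gamma(Q\setminus\{j\})_\fp$ for every $\fp$.}
For $w\in Q_d$, put
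$$\beta_d(w)=\theta(P_j,P_{j^d})^{-1}f_d\,b(j^d,w)=f_d^\fp(w)\,b^\fp(w).$$
The first expression does not involve $\fp$.
The second shows that $\beta_d/\beta_{d'}$ is a unit of $\Gamma(Q_d\cap Q_{d'})_\fp$ for every $\fp$, hence a unit of $\Gamma(Q_d\cap Q_{d'})$.
Take $\beta$ from Lemma \ref{glue}.
Then $\beta/b^\fp$ is a unit of each $\Gamma(Q_d)_\fp$, and every edge in $Q\setminus\{j\}$ lies in some $Q_d$.
\end{itemize}

Put $b(j,w)=\beta(w)$ for $w\neq j$, and choose $b(j,j)$ arbitrarily. Fix $\fp$.
We extend $\beta/b^\fp$ to a unit $u$ of $\Gamma(Q)_\fp=e_jB_\fp e_j$,
by setting $u(j)=u(j^+)$ if $X_j=\{j,j^+\}$, and $u(j)=1$ otherwise.
Then $ub^\fp$ is another $\fp$-good extension, and it agrees with $b$ except at $(j,j)$.
The vector $b(j,j)$ has no effect on any of our functions, since $j\notin Q(j')$ for $j'>j$.
So $b$ is $\fp$-good on $\{j'\geq j\}$. This holds for every $\fp$, so $b$ is good, and existence is proved.

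The displayed changes clearly preserve goodness.
Conversely, let $b$ and $b'$ be good frames which agree on $\{j'>j\}$.
Either can serve as $b^\fp$ for all $\fp$, so $f_d$ defines a unit of $\Gamma(Q_d)$ in both.
The ratio $b'(j,-)/b(j,-)$ is therefore a unit of each $\Gamma(Q_d)$, and so of $\Gamma(Q\setminus\{j\})$.
By Lemma \ref{flabby}, we can remove this ratio by means of some $u_j$.
We can then make $b(j,j)=b'(j,j)$ by means of $c_j$, without disturbing the frame on $\{j'>j\}$.
Downward induction finishes the proof.
\end{proof}

Thus $B_n\cong C_n$ over $\cZ$.
Together with Propositions \ref{CE} and \ref{AE} and Corollary \ref{corner}, this proves Theorem \ref{main}.

\begin{example}
Let $p=\ell=3$ and $n=2$, and take the class of the trivial module.
The square $Q(0)=\{0,1,4,5\}$ consists of the labels of the weights $1,5,13,17$.
For $w=1,4,5$, the element $\tau(P_w,P_0,P_w)$ is $t_1$, $t_2$, $t_1t_2$ respectively.
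At $q=1$ we have $t_1=t_2=3$, and the corresponding binomial coefficients
$\binom42$, $\binom{12}6$, $\binom{16}8$ do have $3$-adic valuations $1,1,2$.
\end{example}

\ssection{5. Consequences for representations of $GL_2$.}

Throughout this section $R$ is local of residue characteristic $p>0$, and $\ell$ is finite.
A rational representation of quantum $GL_2$ is a comodule over the coordinate algebra of \cite{DD},
finitely generated over $R$. For $q=1$ this is a representation of the group scheme $GL_2$.
By a module over $\lim_nE_n$ we mean one which is finitely generated over $R$, and factors through some $E_n$.

\begin{thm}\label{limit}
Each block of rational representations of quantum $GL_2$ over $R$
is equivalent to the category of modules over $\lim_nE_n$, formed with the parameters \eqref{parameters}.
If $q=1$, then $t_i=p$ for every $i$ and every block.
\end{thm}

\begin{proof}
A rational representation becomes polynomial on tensoring with a power of the determinant.
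So a block is the union of the module categories of the algebras $B_0\leftarrow B_1\leftarrow\cdots$ attached to some class.
We must choose the isomorphisms $B_n\cong C_n$ over $\cZ$ compatibly.
Both $B_{n+1}\to B_n$ and $C_{n+1}\to C_n$ are surjective, and given by restriction to $\Lambda_n$.
So a good frame on $\Lambda_{n+1}$ restricts to a good frame on $\Lambda_n$.
Every good frame on $\Lambda_n$ arises in this way, by Proposition \ref{frames},
because a unit $u_j$ lifts to the unit $(u_j,u_j)$, in the notation of Proposition \ref{CE}.
We may therefore choose the frames successively.
For $q=1$ we have $\ell=p$, and $\Phi_{p^h}(1)=p$ for all $h\geq1$.
\end{proof}

In residue characteristic zero, the same argument applies with $n=1$ and the integer $p$ of Remark \ref{degenerate} tending to infinity.

None of the parameters is redundant.

\begin{thm}\label{classification}
Let $B_n$ and $B_n'$ be two of our algebras over $R$, possibly for different $q$, with parameters $t_i$ and $t_i'$.
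There is an $R$-algebra isomorphism between them preserving the $e_j$ if and only if $t_iR=t_i'R$ for $1\leq i\leq n$.

If $R$ is a field, any two blocks of algebras $S_q(2,r)$ and $S_{q'}(2,r')$ with the same number of simple modules are Morita equivalent.
Their basic algebras are positively graded, with semisimple degree zero part.
\end{thm}

\begin{proof}
Over $\ZZ[t_i,u_i^{\pm1}]$, replacing each $t_i$ by $u_it_i$ leaves the modules $C(X,Y)$ unchanged, and multiplies each $\theta(X,Y)$ by a unit.
By \eqref{theta}, it does not change $C_n$ up to isomorphism.
Generators of the same ideal in a local ring differ by a unit, so the condition is sufficient.

Conversely, take $j=0$, and let $w=\min Q_i$. Then $p^{i-1}\leq w<2p^{i-1}$,
so by Lemma \ref{cube}(b) the parities of $P_0$ and $P_w$ differ at $i$ and nowhere else.
In the quotient of $B_n$ by the $e_{w'}$ with $w'>w$, the ring $e_wB_ne_w$ becomes $R$, by evaluation at $w$.
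The image of $e_wB_ne_0B_ne_w$ in it is generated by $\tau(P_w,P_0,P_w)=t_i$. So $B_n$ determines $t_iR$.

Over a field all $t_i$ vanish. Then $A_n$ depends only on $p$, and its relations are homogeneous for path length.
\end{proof}

Over a field, these Morita equivalences were known among classical blocks \cite{EH}.
Erdmann and Law \cite[Section 3]{EL} note that they extend to quantum blocks with $k>0$,
and that they hold separately among quantum blocks with $k=0$. Theorem \ref{classification} joins the two families.

\begin{prop}\label{tilting}
With the parameters \eqref{parameters}, the bimodule $T_n$ is isomorphic to its $R$-dual.
It is a full tilting module for $E_n$, with endomorphism ring $E_n$. Its summand $T_ne_j$ has highest weight $\bar j$.
\end{prop}

\begin{proof}
We may work over $\cZ$, and use Proposition \ref{CE}. For $h\in C_n$ put
$$\tr h=(t_1\cdots t_n)^{-1}\sum_j\sum_{w\in Q(j)}(-1)^w(e_jhe_j)(w).$$
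This is a trace with values in $K$.
We claim that $\tr\mu_n(x\otimes y)$ is a perfect $\cZ$-valued pairing on $T_n\times T_n$,
and that $\tr(fh)$ is one on $C_n\times J_n$.
The modules are free, so it suffices to check this at each prime of height one, and only the primes $(t_i)$ need attention.
If the two shapes involved have different parities at $i$, the factor $t_i$ in $\tau$ cancels the one in the denominator.
If they have the same parity, we argue tile by tile.
On a whole tile $\{w,w'\}$, the sum $w+w'$ is odd, so the form is a unit times $(f(w)h(w)-f(w')h(w'))/t_i$.
This is perfect on pairs congruent modulo $t_i$.
The shapes $P_j$ and $\bar P_{j'}$ share no half tile.
On a half tile shared by $P_j$ and $P_{j'}$, the definition of $J_n$ supplies the factor $t_i$. The claim follows.

Hence $T_n\cong T_n^*$, and right multiplication gives an isomorphism
$$E_n\cong J_n^*\cong(T_n\otimes_{E_n}T_n)^*\cong\Hom_{E_n}(T_n,T_n^*)\cong\Hom_{E_n}(T_n,T_n).$$
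As a left module, $T_n$ is the sum of the projective modules $\iota H1_a$, $0<a<p$,
and of $1_1H1_0$, which is the inflation of $T_{n-1}$ along $E_n\to E_{n-1}$.
By induction it has a filtration by standard modules, and the same holds on the right.
By self-duality it also has a filtration by costandard modules, so it is tilting.
Its Weyl factors $V_w$ in $K\otimes T_ne_j$ are those with $w\in\overline{Q(j)}$, the largest being $\bar j$.
So every highest weight occurs.
\end{proof}

\begin{thm}
A block of $S_q(2,r)$ over $R$ is Ringel self-dual if and only if its number of simple modules has the form $ap^h$, with $1\leq a\leq p$.
\end{thm}

\begin{proof}
Let the block have $m=ap^{n-1}$ simple modules, and write $E_n=\iota H\iota$.
Its basic algebra is the quotient of $E_n$ by $1_{a+1},\dots,1_p$.
By Proposition \ref{tilting}, its indecomposable tilting modules are the $T_ne_j$ with $\bar j<m$.
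So its Ringel dual is $(1_b+\dots+1_p)H(1_b+\dots+1_p)$, where $b=p-a+1$.
By Corollary \ref{corner} these two algebras have the same presentation, after a shift of indices.
For the converse, pass to the algebraic closure of the residue field,
where Erdmann and Law have shown that blocks of other sizes are not Ringel self-dual \cite[Section 4]{EL}.
\end{proof}

Finally, let $n\geq1$, and write $B=E_n$ and $A=E_{n-1}$. For $1\leq a\leq p-1$, let $Y_a$ be the cone of the multiplication map
$$B1_a\otimes^L_A1_aB\to B.$$
We use two known results.
Over an algebraically closed field, suppose that $A$ is quasi-hereditary with a self-dual tilting bimodule $T$, and that $B=c_p(A,T)$.
Then the $Y_a$ induce derived self-equivalences of $B$ which satisfy the braid relations \cite[Section 4]{MT}.
If $B=c_p$, the resulting action of the braid group on $p$ strands is faithful \cite{KS}; see \cite{NV} for the ungraded statement.

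\begin{thm}
Over $R$, the complexes $Y_a$ define a faithful weak action of the braid group on $p$ strands
on the derived category of any block of $S_q(2,r)$ with $p^n$ simple modules, $n\geq1$.
\end{thm}

\begin{proof}
We work first over $\cZ$. Here $A$ and $B$ have finite global dimension, so $Y_a$ is perfect on either side,
and its formation commutes with base change.
By Proposition \ref{tilting}, the result of \cite{MT} applies over the algebraic closure $\bar F$.
So the maps from $B$ to the derived endomorphism rings of $Y_a$, on either side, are quasi-isomorphisms over $\bar F$.
By Nakayama's lemma they are so over $\cZ$. Thus $Y_a$ is invertible \cite{Rickard}.

Let $Z$ be an invertible complex of $B$-$B$-bimodules. Suppose that $Ze_j$ and $Be_j$ become isomorphic
over some extension field of $F$, for every $j$. We claim that $Z\cong B$.
A minimal complex of projective $B$-modules remains minimal over such a field, so $Ze_j\cong Be_j$.
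Hence $Z$ is the twist of $B$ by an automorphism which fixes every $e_j$.
The $V_w$ have distinct dimension vectors, so on $K\otimes B$ this automorphism is conjugation by an element which preserves each line $e_jV_w$.
That element takes good frames to good frames.
By Proposition \ref{frames}, it is a unit of $B$ times a central element. So the automorphism is inner, as claimed.

The braid relations hold over $\bar F$. By the claim they hold over $\cZ$, and hence over $R$.

Suppose that a braid acts trivially over $R$. Then it fixes each indecomposable projective module over the residue field of $R$.
By the claim it acts trivially over $\cZ$, and therefore over the residue field $\kappa$ of the prime $(t_n)$.
In $\kappa$ we have $t_n=0$, whilst $t_1,\dots,t_{n-1}$ are invertible.
By Proposition \ref{CE}, the algebra $\kappa\otimes A$ is then a product of matrix algebras, and $\mu_{n-1}$ becomes an isomorphism.
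So $\kappa\otimes T_{n-1}$ is an invertible bimodule, equal to its own inverse.
Twisting by it the copies $A1_a$ with $a$ odd gives a Morita equivalence between $\kappa\otimes B$ and a product of copies of $c_p$.
This carries $Y_a$ to the corresponding complex for $c_p$ on each factor.
The action for $c_p$ is faithful, so the braid is trivial.
\end{proof}

\end{document}
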